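\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\inv{^{-1}}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Cayley machines of step-2 nilpotent groups]{Cayley Machines of Step-2 Nilpotent Groups: a Short Proof of Yang's Presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang found a presentation of the automata group generated by the Cayley machine of a finite step-2 nilpotent group with central squares. We give a short, self-contained proof. All the relations come from one identity between neighbouring commutators, and this identity is proved by computing the sections of a single commutator. The same identity gives Yang's later presentation for arbitrary groups of class two, where the exponents are coefficients of Chebyshev polynomials.
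\end{abstract}

\maketitle

\section{Introduction}

For a nontrivial finite group $F$, the lamplighter group $F\wr\Z$ is the semidirect product of $\bigoplus_\Z F$ with the shift. If $F$ is abelian, this group is generated by a finite automaton. Grigorchuk and \.{Z}uk \cite{GZ} established this for $F$ of order two. Silva and Steinberg \cite{SiSt} established it in general, using the Cayley machine of $F$, an automaton built from the multiplication table.

Non-abelian groups have Cayley machines too, but the groups they generate are harder to identify; see \cite{KSS}. Yang \cite{Y1} identified them for the class of groups below, and our purpose is to give a short proof of his theorem. We write $[g,h]=g\inv h\inv gh$, and $\langle x,G\mid R\rangle$ means the quotient of the free product $\langle x\rangle*G$ by the relations $R$.

\begin{theorem}[{\cite[Theorem 1.1]{Y1}}]\label{pres}
Let $G$ be a nontrivial finite group of nilpotency class at most two, all of whose squares are central. The automata group of the Cayley machine of $G$ is
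$$\Big\langle x,G\ \Big|\ [x^mgx^{-m},x^nhx^{-n}]=x^{\lceil\frac{m+n}{2}\rceil}[g,h]x^{-\lceil\frac{m+n}{2}\rceil},\ \ m,n\in\Z,\ g,h\in G\Big\rangle.$$
\end{theorem}

\noindent\textbf{Remark:}
The multiplication table of $G$ is part of the presentation; it is left implicit in \cite{Y1}. For abelian $G$ the theorem is that of Silva and Steinberg. According to \cite{Y1}, the dihedral group of order $8$ had been treated in unpublished work of F. Pochon.

\medskip

From this presentation Yang deduces that these groups are cross-wired lamplighters in the sense of \cite{CFK}, together with results on linearity and on non-embedding in wreath products. We do not repeat those deductions. In \cite{Y2} he removed the hypothesis on squares, and our argument covers that case with a few more lines. Define polynomials $P_n(s)=\sum_j b_{nj}s^j$ by
$$P_0=1,\qquad P_1=s,\qquad P_{n+1}=2sP_n-sP_{n-1}.$$
Equivalently, $P_n(y^2)=y^nT_n(y)$, where $T_n$ is the Chebyshev polynomial of the first kind.

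\begin{theorem}[{\cite[Theorem 1.1]{Y2}}]\label{two}
Let $G$ be a nontrivial finite group of nilpotency class at most two. The automata group of the Cayley machine of $G$ is
$$\Big\langle x,G\ \Big|\ [x^ngx^{-n},h]=\prod_{j=1}^n x^j[g,h]^{b_{nj}}x^{-j},\ \ n\geq1,\ g,h\in G\Big\rangle.$$
\end{theorem}

The only earlier proofs we know are those of \cite{Y1} and \cite{Y2}. Put $g_n=x^ngx^{-n}$. Both proofs expand $g_nh$ in wreath product coordinates, which gives words whose length grows with $n$, and then rearrange these words by induction. In \cite{Y1} this takes several pages, with separate calculations for odd and even $n$. In \cite{Y2} it relies on three lemmas about the array of exponents.

We also argue by induction, but we work with $g_{n+1}\inv g_n$ in place of $g_n$. This element fixes the first letter of every word, and each of its coordinates is just a conjugate of $g_n$. The conjugating elements disappear on taking a commutator, so there are no long words to rearrange. What remains is the identity
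$$[g_{n+1},h_0]\,[g_n,h_1]=[g_{n+1},h_1]^2 .$$
When squares are central the right side is trivial, which explains the midpoint in Theorem \ref{pres}.

Several ingredients are not new. The generators $x$ and $G$ come from \cite{SiSt}. Lemma \ref{central} is essentially the abelian calculation of that paper, and Lemma \ref{form} is a variant of its depth argument, which Yang also uses. The formula for $g_{-1}$ in \eqref{letters} appears in \cite{Y1}. The recurrence for $b_{nj}$ appears in \cite{Y2}, with $a_{nj}=-b_{nj}$, as a consequence of a longer one. Finally, our induction gains one commutator at each step in the manner of Baumslag's argument in \cite{B}.

\section{Automata groups}

\subsection{Automata and Cayley Machine}

Let $G$ be a nontrivial finite group. Its \emph{Cayley machine} is the automaton whose states and letters are the elements of $G$, and which, on reading $a$ in state $g$, writes $ga$ and moves to state $ga$. Started in state $g$, it permutes the set $G^\omega$ of infinite words by
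$$\CC_g(f_0,f_1,f_2,\ldots)=(gf_0,\ gf_0f_1,\ gf_0f_1f_2,\ \ldots).$$
Its \emph{automata group} is $\Ga=\langle\CC_g\mid g\in G\rangle$. Permutations are composed from right to left.

Put $x=\CC_1\inv$, so that
\begin{equation}\label{x}
x(f_0,f_1,f_2,\ldots)=(f_0,\ f_0\inv f_1,\ f_1\inv f_2,\ \ldots).
\end{equation}
Identify $g\in G$ with $x\CC_g$, and write $g_n=x^ngx^{-n}$ for $n\in\Z$. (Subscripts on the symbol $f$ are always plain indices.) Then $g_0=x\CC_g$ and $g_{-1}=\CC_g\CC_1\inv$ act by
\begin{equation}\label{letters}
\begin{aligned}
g_0(f_0,f_1,f_2,\ldots)&=(gf_0,\ f_1,\ f_2,\ \ldots),\\
g_{-1}(f_0,f_1,f_2,\ldots)&=(gf_0,\ gf_1,\ gf_2,\ \ldots).
\end{aligned}
\end{equation}
In particular $G$ is a subgroup of $\Ga$, and $\Ga=\langle x,G\rangle$.

Suppose a permutation $\ga$ of $G^\omega$ fixes the first letter of every word. Its \emph{section}, or wreath product coordinate, at $a\in G$ is the permutation $\ga|_a$ defined by $\ga(a,w)=(a,\ga|_a(w))$ for $w\in G^\omega$. Each map $\ga\mapsto\ga|_a$ is a homomorphism, and $\ga$ is determined by its sections. By \eqref{x} and \eqref{letters}, both $x$ and $g_0\inv g_{-1}$ fix the first letter, and
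$$x|_a=a\inv x,\qquad (g_0\inv g_{-1})|_a=g_{-1}.$$
For $n\geq0$, conjugate $g_0\inv g_{-1}$ by $x^{n+1}$, and note that $(a\inv x)^{n+1}=(a_n\cdots a_1a_0)\inv x^{n+1}$. We find that $g_{n+1}\inv g_n$ fixes the first letter and that
\begin{equation}\label{section}
(g_{n+1}\inv g_n)|_a=(a_n\cdots a_1a_0)\inv\, g_n\,(a_n\cdots a_1a_0).
\end{equation}

\subsection{Proof of Theorem \ref{pres}}

From now on $G$ has class at most two, so $Z=[G,G]$ is central in $G$. Let $C$ be the abelian group $Z^\omega$, regarded as a group of permutations of $G^\omega$ through letterwise multiplication. It contains $Z$ as the set of words $(z,1,1,\ldots)$.

\begin{lemma}\label{central}
The group $C$ is normalized by $x$ and centralized by every $g_n$. For $c\in C$, the element $c\,(xcx\inv)\inv$ fixes the first letter, and all its sections are equal to $c$.
\end{lemma}

\begin{proof}
The letters of $c$ are central, so \eqref{x} gives $x(cw)=x(c)x(w)$ for all $w\in G^\omega$. Thus $xcx\inv$ is multiplication by the word $x(c)$. Since $x$ permutes $Z^\omega$, it normalizes $C$. Since $G$ centralizes $C$, so does $x^nGx^{-n}$. Finally, if $c=(f_0,f_1,\ldots)$, then $c\,x(c)\inv=(1,f_0,f_1,\ldots)$ by \eqref{x}.
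\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $g,h\in G$. Then $[g_i,h_j]\in C$ for all $i,j\in\Z$. Moreover $[g_1,h_0]=[g,h]_1$, and
\begin{equation}\label{rec}
[g_{n+1},h_0]\,[g_n,h_1]=[g_{n+1},h_1]^2\qquad(n\geq1).
\end{equation}
\end{lemma}

\begin{proof}
We prove the first assertion by induction on $|i-j|$, for all $g,h$ at once, and obtain the formulas on the way. Since we may invert and conjugate by powers of $x$, it is enough to treat $i\geq0$ and $j=0$.

We have $[g_0,h_0]=[g,h]_0\in C$. Computing letter by letter from \eqref{letters}, we also have $[g_0,h_{-1}]=[g,h]_0$. Conjugation by $x$ gives $[g_1,h_0]=[g,h]_1\in C$.

Now let $n\geq1$, assume the assertion for $|i-j|\leq n$, and put
$$u=g_{n+1}\inv g_n,\qquad v=h_1\inv h_0 .$$
For every $a\in G$, formula \eqref{section} and the inductive hypothesis give $u|_a\in g_nC$ and $v|_a\in h_0C$. Hence every section of $[u,v]$ equals $c=[g_n,h_0]\in C$. By Lemma \ref{central},
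\begin{equation}\label{uv}
[u,v]=c\,(xcx\inv)\inv=[g_n,h_0]\,[g_{n+1},h_1]\inv\in C .
\end{equation}

Consider the group $K=\langle C,g_n,g_{n+1},h_0,h_1\rangle$, in which $C$ is central. By the inductive hypothesis its generators commute modulo $C$, except possibly for $g_{n+1}$ and $h_0$. Modulo $C$, the element $v$ commutes with $g_n$ and, by \eqref{uv}, with $u$, hence with $g_{n+1}=g_nu\inv$. So $h_0=h_1v$ also commutes with $g_{n+1}$ modulo $C$. This completes the induction.

It also shows that $K$ has class at most two, so commutators in $K$ are multiplicative in each variable:
$$[u,v]=[g_{n+1},h_1]\,[g_{n+1},h_0]\inv\,[g_n,h_1]\inv\,[g_n,h_0].$$
Comparing this with \eqref{uv} gives \eqref{rec}.
\end{proof}

The last lemma will show that no further relations are needed.

\begin{lemma}\label{form}
Let $m\leq n$ and $k$ be integers, and let $f_m,\ldots,f_n\in G$. If
\begin{equation}\label{nf}
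\ga=(x^mf_mx^{-m})(x^{m+1}f_{m+1}x^{-m-1})\cdots(x^nf_nx^{-n})\,x^k
\end{equation}
is trivial in $\Ga$, then $f_m=\cdots=f_n=1$ and $k=0$.
\end{lemma}

\begin{proof}
Say that a word \emph{ends at} $i\geq0$ if its letter in position $i$ is nontrivial and all later letters are trivial. If $w$ ends at $i$, then $gx(w)$ ends at $i+1$ for every $g\in G$, by \eqref{x}. In particular $x$ has infinite order, which settles the case where all $f_i$ are trivial.

Otherwise, after conjugating by a power of $x$ and deleting trivial factors, we may assume $m=0$ and $f_n\neq1$. Then $\ga=f_0xf_1x\cdots xf_nx^{k-n}$. The word $e=(1,1,\ldots)$ is fixed by $x$, and $f_n(e)$ ends at $0$. Therefore $\ga(e)$ ends at $n$, and $\ga\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pres}]
Since squares are central, $[g,h]^2=[g^2,h]=1$ for all $g,h\in G$. So every element of $C$ has trivial square, and \eqref{rec} becomes
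$$[g_{n+1},h_0]=[g_n,h_1]=x\,[g_{n-1},h_0]\,x\inv\qquad(n\geq1).$$
Starting from $[g_0,h_0]=[g,h]_0$ and $[g_1,h_0]=[g,h]_1$, we get $[g_n,h_0]=[g,h]_{\lceil n/2\rceil}$ for all $n\geq0$. Conjugating by powers of $x$ and inverting, we obtain
$$[g_m,h_n]=[g,h]_{\lceil (m+n)/2\rceil}\qquad(m,n\in\Z).$$
Thus the group $\widetilde\Ga$ defined by the presentation maps onto $\Ga$.

In $\widetilde\Ga$, with the same notation $g_n=x^ngx^{-n}$, the defining relations imply:
\begin{itemize}
\item[(i)] $z_m$ commutes with $h_n$ for all $z\in Z$, $h\in G$ and $m,n\in\Z$;
\item[(ii)] each $[g_m,h_n]$ is a product of elements $z_j$ with $z\in Z$ and $j\in\Z$.
\end{itemize}
Any element of $\widetilde\Ga$ is a product of elements of the subgroups $x^iGx^{-i}$, followed by a power of $x$. By (ii) we can sort these factors by their index $i$, at the cost of extra factors $z_j$. By (i) the extra factors can be moved to their places at no further cost. Multiplying together factors of equal index puts the element in the form \eqref{nf}. By Lemma \ref{form}, the map $\widetilde\Ga\to\Ga$ has trivial kernel.
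\end{proof}

\subsection{Proof of Theorem \ref{two}}

\begin{proof}[Proof of Theorem \ref{two}]
Write $C$ additively, and let $s$ be the automorphism of $C$ given by conjugation by $x$. Fix $g,h\in G$, and put $z=[g,h]$ and $c(n)=[g_n,h_0]$. Lemma \ref{key} says that
$$c(0)=z,\qquad c(1)=sz,\qquad c(n+1)+s\,c(n-1)=2s\,c(n)\quad(n\geq1).$$
Hence $c(n)=P_n(s)z$. For $n\geq1$ the polynomial $P_n$ has degree $n$ and no constant term, so the stated relations hold in $\Ga$.

Conversely, these relations and the multiplication table of $G$ imply (i) and (ii), after conjugating by powers of $x$ and inverting. The last paragraph of the preceding proof now applies unchanged.
\end{proof}

\noindent\textbf{Remark:}
Finiteness of $G$ was not used. If infinite alphabets and state sets are allowed, Theorem \ref{two} holds for every nontrivial group of class at most two, and Theorem \ref{pres} for every such group with central squares.

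\end{document}
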